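\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\MTL}{\ensuremath{\mathsf{MTL}}}
\newcommand{\MTLK}{\ensuremath{\mathsf{MTL}_K}}
\newcommand{\MTLUS}{\ensuremath{\mathsf{MTL}[\mathfrak{U},\mathfrak{S}]}}
\newcommand{\MTLNP}{\ensuremath{\mathsf{MTL}_K[\mathfrak{N},\mathfrak{P}]}}
\newcommand{\FO}{\ensuremath{\mathsf{FO}[<]}}
\newcommand{\FOone}{\ensuremath{\mathsf{FO}[<,+1]}}
\newcommand{\FOK}{\ensuremath{\mathsf{FO}[<,+K]}}
\newcommand{\until}{\mathbin{\mathcal{U}}}
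\newcommand{\since}{\mathbin{\mathcal{S}}}
\newcommand{\ev}{\Diamond}
\newcommand{\once}{\overleftarrow{\Diamond}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\pv}{\overleftarrow{\bigcirc}}
\newcommand{\gn}{\mathfrak{N}}
\newcommand{\gp}{\mathfrak{P}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\Walk}{\mathrm{Walk}}
\newcommand{\fg}{\overrightarrow{G}}
\newcommand{\bg}{\overleftarrow{G}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Metric Temporal Logic with Integer Constants]{On the Expressive
Completeness of Metric Temporal Logic with Integer Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over timed words, \emph{Metric Temporal Logic} (\MTL{}) with the generalised
`Until' and `Since' modalities of Ho, Ouaknine and Worrell is known to be
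expressively complete for the first-order logic of order and metric, provided
that time is bounded or that rational constants are allowed. For integer
constants and unbounded time, they conjectured that completeness holds once
counting modalities are added. We prove completeness without counting
modalities, using only the unary `Next' and `Previous' instances of the
generalised modalities, and we show that none of these instances can be omitted.
The result holds for finite and infinite timed words and for every additive group
of constants. The main step shows that counting is definable with punctual
constraints as soon as time has a beginning. It follows that plain \MTL{} with
integer constants is expressively complete for \FOone{} over the non-negative
reals, where five modalities suffice. This disproves a conjecture of Hirshfeld
and Rabinovich.
\end{abstract}

\maketitle

\section{Introduction}

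\para{Expressiveness in the continuous semantics}
By Kamp's theorem~\cite{Kam68}, the modalities `Until' and `Since' express every
property of time points that is definable in the \emph{Monadic First-Order Logic
of Order} (\FO{}). The corresponding question for real time is whether
\emph{Metric Temporal Logic} (\MTL{})~\cite{Koy90} is expressively complete for
the \emph{Monadic First-Order Logic of Order and Metric} (\FOone{}). Over the
whole real line it is not. Hirshfeld and Rabinovich~\cite{HR07} proved that no
finite set of modalities definable in \FOone{} expresses, over $\R$, all the
\emph{counting modalities} $C_n$ (`at least $n$ times within the next time
unit'). They conjectured that the same holds over $\Rp$, the usual time domain in
verification. Completeness was subsequently obtained in three ways: by bounding
the time domain~\cite{ORW09}, by allowing rational constants~\cite{HOW13}, and by
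adding all the counting modalities~\cite{Hun13}.

\para{Expressiveness in the pointwise semantics}
When formulas are evaluated only at the events of a timed word, none of these
three changes makes \MTL{} complete~\cite{PD06,HOW19}. Ho, Ouaknine and
Worrell~\cite{HOW19} therefore introduced two families of binary modalities,
generalised `Until' ($\mathfrak{U}$) and generalised `Since' ($\mathfrak{S}$).
They proved that the resulting logic \MTLUS{} is expressively complete over
\emph{bounded} timed words and, with \emph{rational} constants, over infinite
timed words. For the remaining case they conjectured~\cite[Section~6]{HOW19} that
the integer version of \MTLUS{} becomes complete for \FOone{} when counting
modalities are added.

\para{Contributions}
We show that neither a time bound, nor rational constants, nor counting
modalities are needed, in either semantics. For $a>0$, let the \emph{generalised
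`Next'} $\gn_a\varphi$ assert that $\varphi$ holds at some event in the interval
from the current event to the next one, moved $a$ time units forwards. Let the
\emph{generalised `Previous'} $\gp_a$ be its mirror image. These are unary
instances of $\mathfrak{U}$ and $\mathfrak{S}$. Our results are as follows.
\begin{enumerate}[label=(\roman*).]
\item \MTL{} with $\gn_a$ and $\gp_a$, all constants being integers, is
expressively complete for \FOone{} over all finite and infinite timed words
(Theorem~\ref{thm:main}). In particular, the conjecture of~\cite{HOW19} holds,
and its counting modalities are redundant.
\item Completeness is lost if a single $\gn_a$ or $\gp_a$ is left out. No
extension of \MTL{} by finitely many first-order modalities is complete over
timed words (Theorem~\ref{thm:necessary}).
\item Plain \MTL{} with integer constants is expressively complete for \FOone{}
over arbitrary signals on $\Rp$ (Theorem~\ref{thm:signals}). Five modalities
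suffice, so the conjecture of~\cite{HR07} is false (Corollary~\ref{cor:five}).
\end{enumerate}
The three theorems hold with the integers replaced by any non-trivial additive
subgroup of $\R$. Thus (i) contains both completeness theorems of~\cite{HOW19}.

The main idea concerns the number $N(u)$ of occurrences of a predicate in a window
$(u,u+1]$. Punctual constraints reveal when $N$ goes up and when it goes down. So
$N$ can be followed for as long as it stays in a bounded range, provided that its
value is known at one point. If $N$ has been small since time $0$, then time $0$
is such a point. Otherwise $N$ has fallen from a large value. A fall that ends at
a small value leaves few occurrences in the following time unit, too few for
another fall of the same size. This yields a definable point that has no similar
point in the next time unit, and at such a point one can count.

\para{Related work}
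Ho and Madnani~\cite{HM23} obtained a logic that is expressively complete for
\FOone{} over timed words by generalising the Pnueli automata modalities, which
take finite automata as parameters. They also showed that counting and punctuality
together do not suffice in the pointwise semantics. Result (i) needs neither
automata nor counting in the syntax. In the continuous semantics,
Rabinovich~\cite{Rab20} found a finite complete set of modalities for \FOone{}
extended with a predicate for the integers. Result (iii) needs no additional
predicate. Over $\R$, Hunter~\cite{Hun13} showed that \MTL{} is complete exactly
when its group of constants is dense. By (iii), this distinction disappears
over~$\Rp$.

The theorem of~\cite{HR07} is sometimes quoted as though it applied to $\Rp$ or
to timed words, for instance in~\cite{HOW13} and in~\cite[Section~4.2]{HOW19},
where it is used to argue that integer constants are insufficient. Our results
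contradict those remarks, but not the completeness theorems of these papers or the
theorems of~\cite{HR07}; see Remark~\ref{rem:line}.

Several of our steps have precedents. Superimposing shifted copies of a behaviour,
and exploiting the definability of time $0$, go back to~\cite{ORW09}. The
reduction of metric formulas to non-metric statements about a window is due
to~\cite{HOW13,Hun13}, and the reduction of such statements to counting is due
to~\cite{HR12,Hun13}. In Section~\ref{sec:elim} we give short proofs of both in
the form that we need, without using separation. Lemma~\ref{lem:three} is similar
in spirit to the elimination of comparisons between next occurrences in local
logics for Mazurkiewicz traces~\cite{DG06}.

\section{Preliminaries}

\subsection{Logics for real time}
Throughout, $K\neq\{0\}$ is an additive subgroup of $\R$. The case of main
interest is $K=\Z$.

\para{Timed words and signals}
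Let $\mathbf{P}$ be a finite set of monadic predicates. A \emph{timed word} $\rho$
is a non-empty finite or infinite sequence of \emph{events} $(\sigma_i,\tau_i)$
with $\sigma_i\subseteq\mathbf{P}$ and $0=\tau_0<\tau_1<\cdots$. If the sequence
is infinite, its timestamps must be unbounded. We identify events with their
timestamps and view $\rho$ as a structure with universe
$T=\{\tau_0,\tau_1,\dots\}$ (the \emph{pointwise} semantics). A \emph{signal} is
any function $\Rp\to 2^{\mathbf{P}}$, viewed as a structure with universe $\Rp$
(the \emph{continuous} semantics). We do not assume finite variability.

\para{First-order logic}
The logic \FOK{} is first-order logic with the atomic formulas $P(x)$, $x<x'$,
$d(x,x')<c$ and $d(x,x')>c$, where $P\in\mathbf{P}$, $c\in K_{\geq0}$ and
$d(x,x')=|x-x'|$. For $K=\Z$ this is \FOone{}; over $\Rp$ or $\R$ it is equivalent
to the version with a symbol for $+1$. Omitting the distance predicates gives
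\FO{}.

\para{Metric temporal logics}
A \emph{modality} is given by an \FOK{} formula $\vartheta(x,X_1,\dots,X_k)$ and
is applied by substituting formulas for the predicates $X_i$. The logic \MTLK{} is
built from $\true$ and $\mathbf{P}$ with the Boolean connectives and the
modalities $\until_I$ and $\since_I$, where $I\subseteq(0,\infty)$ is an interval
with endpoints in $K\cup\{\infty\}$. The formula $\varphi_1\until_I\varphi_2$
holds at $t$ if $\varphi_2$ holds at some element $t'$ of the universe with
$t'-t\in I$, and $\varphi_1$ holds at all elements strictly between $t$ and $t'$.
The modality $\since_I$ is its mirror image. We omit $I$ when it is $(0,\infty)$,
write `$=c$' for $\{c\}$, and use the abbreviations
\begin{gather*}
\ev_I\varphi=\true\until_I\varphi,\quad \once_I\varphi=\true\since_I\varphi,\quad
\nx\varphi=\false\until\varphi,\quad \pv\varphi=\false\since\varphi,\\
\varphi\until^w\psi=\psi\vee(\varphi\wedge(\varphi\until\psi)),\qquad
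\varphi\since^w\psi=\psi\vee(\varphi\wedge(\varphi\since\psi)).
\end{gather*}
We write $\sem{\varphi}$ for the set of elements of the universe at which
$\varphi$ holds. A logic is \emph{expressively complete} for \FOK{} over a class
of structures if for every \FOK{} formula $\vartheta(x)$ it has a formula that
agrees with $\vartheta$ at every element of every structure in the class.

\para{Generalised `Next' and `Previous'}
Put $\tau_{-1}=-\infty$, and put $\tau_{i+1}=\infty$ if $\tau_i$ is the last
timestamp.
\begin{defi}
For $a\in K_{>0}$,
\begin{itemize}
\item $\gn_a\varphi$ holds at $\tau_i$ iff $\varphi$ holds at some event in
$(\tau_i+a,\ \tau_{i+1}+a]$;
\item $\gp_a\varphi$ holds at $\tau_i$ iff $\varphi$ holds at some event in
$[\tau_{i-1}-a,\ \tau_i-a)$.
\end{itemize}
The extension of \MTLK{} with all these modalities is denoted by \MTLNP{}.
\end{defi}
The modality $\gn_a$ is given by the formula
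\[
\exists x'\,\bigl(x<x'\wedge d(x,x')>a\wedge X(x')\wedge
\neg\exists x''\,(x<x''<x'\wedge d(x'',x')>a)\bigr),
\]
and $\gp_a$ by its mirror image. In the notation of~\cite{HOW19},
\begin{equation}\label{eq:instances}
\gn_a\varphi=\false\mathbin{\mathfrak{U}^0_{(a,\infty)}}\varphi
\qquad\text{and}\qquad
\gp_a\varphi=\false\mathbin{\mathfrak{S}^0_{(a,\infty)}}\varphi .
\end{equation}

\subsection{First-order logic of order}
We rely on three classical results. A \emph{chain} is a linear order with finitely
many monadic predicates.

\begin{fact}[Kamp's theorem~\cite{Kam68}; see~\cite{Rab14}]\label{fact:kamp}
For every \FO{} formula with one free variable there is a formula using only the
modalities $\until$ and $\since$ that is equivalent to it over all
Dedekind-complete chains.
\end{fact}

This applies to $\R$, to $\Rp$, and to finite and infinite words. The
\emph{$r$-type} of a chain, possibly with marked points, is the set of \FO{}
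formulas of quantifier depth at most $r$ that it satisfies.

\begin{fact}[Composition; see~\cite{She75,Ros82}]\label{fact:comp}
For a fixed set of predicates and a fixed number of marked points, there are
finitely many $r$-types, and each is defined by a single formula. The $r$-type of
a concatenation of chains is determined by the $r$-types of the factors. The
$r$-types of unmarked chains, including the empty chain, form a monoid in which
$m^k=m^{k+1}$ for all $m$ and all $k\geq 2^r$.
\end{fact}

In particular, the truth of an \FO{} formula is determined by the order of its
arguments, the predicates that hold at them, and the types of the open intervals
into which they cut the chain. Hence \emph{every \FO{} formula is equivalent to a
Boolean combination of \FO{} formulas with at most two free variables}.

\begin{fact}[\cite{Sch65,MP71}]\label{fact:aperiodic}
Suppose that a deterministic finite automaton has the property that, for some $k$
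and every word $w$, the words $w^k$ and $w^{k+1}$ induce the same map on states.
Then its language is definable in \FO{}.
\end{fact}

\section{Expressing metric formulas on the real line}\label{sec:line}

This section contains the part of the argument that is common to the two
semantics. Fix a class of models (later, signals or timed words). We consider
subsets of $\R$ that depend on the model, that is, maps from models to subsets of
$\R$. We call them simply \emph{sets}. Operations on sets are performed in each
model separately, and a formula that defines a set must not depend on the model.

\begin{defi}\label{def:admissible}
A class $\D$ of sets is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item every set defined in $(\R,<)$ by an \FO{} formula with predicates from $\D$
is in $\D$;
\item $X+c\in\D$ for all $X\in\D$ and $c\in K$;
\item $\ev_dX:=\{u\mid X\cap(u,u+d)\neq\emptyset\}$ is in $\D$ for all $X\in\D$
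and $d\in K_{>0}$;
\item $\{0\}\in\D$.
\end{enumerate}
\end{defi}

We show that every admissible class is closed under definitions in \FOK{}. For the
rest of the section, $\D$ is admissible.

\subsection{Counting}\label{sec:counting}
Fix $P\in\D$, $d\in K_{>0}$ and $n\in\mathbb{N}$, and let
\[
N(u)=|P\cap(u,u+d]|\in\mathbb{N}\cup\{\infty\},\qquad H=2n+1 .
\]
Our aim is to show that $\{u\mid N(u)=n\}\in\D$.

\para{Following the count}
For $v\leq u$, call $[v,u]$ \emph{tame} if $(v,u]$ contains only finitely many
points of $P\cup(P-d)$. In that case let
\[
\Delta(v,u)=|(P-d)\cap(v,u]|-|P\cap(v,u]| .
\]
Splitting $P\cap(v,u+d]$ once at $u$ and once at $v+d$ gives
\begin{equation}\label{eq:delta}
N(u)=N(v)+\Delta(v,u),
\end{equation}
where $\infty+j=\infty$. For $j\in\Z$, write $\Walk_j(v,u)$ if $v\leq u$, the
interval $[v,u]$ is tame, $|\Delta(v,s)|\leq H$ for all $s\in[v,u]$, and
$\Delta(v,u)=j$.

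\begin{lem}\label{lem:walk}
Each relation $\Walk_j$ is definable in \FO{} from $P$ and $P-d$. If $v\leq u$ and
$N\leq H$ on $[v,u]$, then $\Walk_{N(u)-N(v)}(v,u)$ holds.
\end{lem}
\begin{proof}
The bounded set $S=(P\cup(P-d))\cap(v,u]$ is finite iff it has no accumulation
point, which is a first-order condition. If $S$ is finite, read it as a word over
$\{-1,0,1\}$: a point has value $1$ if it is only in $P-d$, value $-1$ if it is
only in $P$, and value $0$ otherwise. The remaining conditions are checked by the
automaton that keeps the running sum in $\{-H,\dots,H\}$ and moves to a sink when
the sum leaves this range. If a word $w$ has non-zero sum, then $w^{2H+1}$ sends
every state to the sink. If $w$ has sum zero, it sends each state to itself or to
the sink, so $w$ and $w^2$ act alike. Hence Fact~\ref{fact:aperiodic} applies, and
we relativise the resulting formula to $S$.

If $N\leq H$ on $[v,u]$, then $[v,u]$ is tame, because finitely many windows
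$(s,s+d]$ with $s\in[v,u]$ cover $(v,u+d]$. The second claim now follows
from~\eqref{eq:delta}.
\end{proof}

\para{Anchors}
For a set $X$, let $\Iso(X)=\{q\in X\mid X\cap(q,q+d]=\emptyset\}$.

\begin{lem}\label{lem:iso}
For all $X\in\D$ and $j\in\mathbb{N}$, the set $\{q\in\Iso(X)\mid N(q)=j\}$ is in
$\D$.
\end{lem}
\begin{proof}
The set $A=\Iso(X)=X\setminus(\ev_dX\cup(X-d))$ is in $\D$. Let $q\in A$. Every
$q'\in A$ with $q'<q$ satisfies $q'+d<q$. So $q+d$ is the least element of $A+d$
above $q$, and `$N(q)=j$' can be written in \FO{} from $P$ and $A+d$.
\end{proof}

We apply the lemma to three sets. The first is $\{0\}=\Iso(\{0\})$. The second is
the set $L$ of points $v$ such that $P$ meets $(v-\delta,v)$ for every $\delta>0$.
(If $P$ is locally finite, then $L$ is empty.) The third is the set $R$ of points
at which $N$ completes a fall by $n+1$. Precisely, $q\in R$ iff there is a
\emph{witness} $v<q$ such that $[v,q]$ is tame,
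\[
\Delta(v,q)=-(n+1),\qquad\text{and}\qquad
-n\leq\Delta(v,s)\leq 0\ \text{ for all } s\in[v,q).
\]
We have $L\in\D$ by (A1). Since $n+1\leq H$, the set $R$ is definable from the
relations $\Walk_j$, so $R\in\D$ too. An \emph{anchor} is an element of
$\{0\}\cup\Iso(L)\cup\Iso(R)$.

\begin{exa}
Let $d=1$ and $n=2$. Let $P$ consist of the multiples of $\frac1{600}$ in
$[0,100)$ and the multiples of $\frac12$ from $100$ onwards. Then $N$ falls from
$600$ to $2$ between times $99$ and $100$, and is constant afterwards. The last
point of $R$ is $q=100-\frac1{600}$, so $q$ is an anchor. Lemma~\ref{lem:iso}
finds $N(q)=2$, and $\Walk_0$ carries this value to all later points. The value
$600$ is never needed.
\end{exa}

\begin{lem}\label{lem:fall}
If $q\in R$ and $N(q)\leq n$, then there is $a\in\Iso(R)$ such that $a\geq q$ and
$N\leq H$ on $[q,a]$.
\end{lem}
\begin{proof}
We use induction on $N(q)$. If $q\in\Iso(R)$, take $a=q$. Otherwise pick
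$q'\in R\cap(q,q+d]$, with witness $v'$. The interval $(v',q']$ contains at least
$n+1$ points of $P$, whereas $(q,q+d]$ contains at most $n$. Hence $v'<q<q'$.
By~\eqref{eq:delta}, $N$ is finite on $[v',q']$ and
\[
N(q')<N(s)\leq N(q')+n+1\qquad\text{for all } s\in[v',q').
\]
Taking $s=q$ gives $N(q')<N(q)\leq n$, and therefore $N\leq H$ on $[q,q']$. Now
apply the induction hypothesis to $q'$.
\end{proof}

\begin{lem}\label{lem:anchor}
If $u\geq0$ and $N(u)\leq n$, then there is an anchor $a$ such that $N\leq H$ on
the closed interval with endpoints $a$ and $u$.
\end{lem}
\begin{proof}
Let $v=\inf\{s\in[0,u]\mid N\leq H\text{ on }[s,u]\}$. If $v<u$, each finite subset
of $P\cap(v,v+d]$ lies in $(s,s+d]$ for all $s>v$ close enough to $v$, so
$N(v)\leq H$. Thus in any case $N\leq H$ on $[v,u]$. Consider the following cases.
\begin{itemize}
\item \emph{$v=0$}: Take $a=0$.
\item \emph{$v\in L$}: Since $P\cap(v,v+d]$ is finite, $L$ does not meet
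$(v,v+d]$. So $v\in\Iso(L)$, and we take $a=v$.
\item \emph{$v>0$ and $v\notin L$}: For all $s<v$ close enough to $v$, the set
$P\cap(s,s+d]$ is contained in $\{v\}\cup(v,v+d]$, so $N(s)\leq N(v)+1$. The
choice of $v$ then forces $N(v)=H=2n+1$. The interval $[v,u]$ is tame, so on it
$N$ is a right-continuous step function with finitely many jumps, each of size
one. Hence there is a least $q\in(v,u]$ with $N(q)\leq n$, and $N(q)=n$. On
$[v,q)$ we have $n+1\leq N\leq 2n+1$, so $v$ witnesses $q\in R$. Take $a\geq q$
from Lemma~\ref{lem:fall}. Then $N\leq H$ on $[q,a]\cup[q,u]$, and this set
contains the interval between $a$ and $u$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:count}
For all $P\in\D$, $d\in K_{>0}$ and $n\in\mathbb{N}$, the set of points $u\in\R$
with $|P\cap(u,u+d]|=n$ is in $\D$.
\end{prop}
\begin{proof}
Let $A_j$ be the set of anchors $a$ with $N(a)=j$. It is in $\D$ by
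Lemma~\ref{lem:iso}. For $u\geq0$ we have $N(u)=n$ iff
\[
\bigvee_{0\leq j\leq H}\exists a\,\Bigl(A_j(a)\wedge
\bigl(\Walk_{n-j}(a,u)\vee\Walk_{j-n}(u,a)\bigr)\Bigr).
\]
Indeed, the formula implies $N(u)=n$ by~\eqref{eq:delta}, and the converse follows
from Lemmas~\ref{lem:anchor} and~\ref{lem:walk}. So
$\{u\geq0\mid N(u)=n\}\in\D$.

For $u\leq0$ we reflect the line. The class $\{-X\mid X\in\D\}$ is admissible,
since $\ev_d(-X)=-(\ev_dX+d)$. Applying the first part to its member $-(P-d)$ shows
that, for every $m$, the set of $u\leq0$ with $|P\cap[u,u+d)|=m$ is in $\D$. The
difference between this count and $N(u)$ is $-1$, $0$ or $1$, and is determined by
whether $u\in P$ and whether $u\in P-d$.
\end{proof}

\subsection{Eliminating distance predicates}\label{sec:elim}

\para{Formulas with two free variables}
The next lemma does not involve the metric.

\begin{lem}\label{lem:between}
Over $\R$ with arbitrary predicates, and for $x<y$, every \FO{} formula
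$\chi(x,y)$ is equivalent to a Boolean combination of formulas $\alpha(x)$,
$\beta(y)$ and `at least $k$ points of $(x,y]$ satisfy $\zeta$', where
$\alpha,\beta,\zeta$ are \FO{} formulas with one free variable.
\end{lem}
\begin{proof}
First suppose that $\chi$ is \emph{monotone}: for $x<y<y'$, $\chi(x,y)$ implies
$\chi(x,y')$. Let $f(x)=\inf\{y>x\mid\chi(x,y)\}\in[x,\infty]$. For $y>x$, the
formula $\chi(x,y)$ holds iff $f(x)<y$, or $f(x)=y$ and $\chi(x,f(x))$. The
conditions $f(x)=x$, $f(x)=\infty$ and $\chi(x,f(x))$ are first-order conditions
on $x$ alone. It therefore suffices to compare $f(x)$ with $y$ for $x$ in
$G=\{x\mid x<f(x)<\infty\}$.

There is a number $w$, depending only on $\chi$, such that
\begin{equation}\label{eq:width}
\bigl|\{f(x)\mid x\in G,\ x\leq p<f(x)\}\bigr|\leq w\qquad\text{for all } p\in\R .
\end{equation}
To see this, let the graph of $f$ on $G$ be defined by a formula of depth $r$.
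Suppose that $x,x'\leq p<f(x)$, and that $(-\infty,p]$ has the same $r$-type with
$x$ marked as with $x'$ marked. Appending $(p,\infty)$ with $f(x)$ marked gives
$f(x')=f(x)$ by Fact~\ref{fact:comp}. So we can take $w$ to be the number of
$r$-types with one marked point.

Let the \emph{rank} of $x\in G$ be the largest $j$ for which there are
$x=x_0<\dots<x_j$ in $G$ with $f(x_0)>\dots>f(x_j)$. By~\eqref{eq:width} with
$p=x_j$, all ranks are less than $w$. So the points of each rank form a definable
set, and so does $Z_j=\{f(x)\mid x\text{ has rank }j\}$. Let $x$ have rank $j$. If
$x'$ also has rank $j$ and $f(x')<f(x)$, then $x'<x$, as otherwise $x$ would have
larger rank than $x'$. Hence~\eqref{eq:width} with $p=x$ shows that
$k(x)=|Z_j\cap(x,f(x)]|$ lies between $1$ and $w$. Thus $f(x)$ is the $k(x)$-th
element of $Z_j$ after $x$, and
\begin{align*}
f(x)\leq y&\iff |Z_j\cap(x,y]|\geq k(x),\\
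f(x)=y&\iff |Z_j\cap(x,y]|=k(x)\ \text{ and }\ y\in Z_j .
\end{align*}
A disjunction over the finitely many values of $j$ and $k(x)$ proves the lemma for
monotone $\chi$. By symmetry, the lemma also holds for formulas that are preserved
when $x$ decreases; note that a count over $[x,y)$ is determined by the count over
$(x,y]$ and by conditions on $x$ and on $y$.

Now let $\chi$ be arbitrary, of depth $r$. Let $M$ be the monoid of $(r+1)$-types
and let $h(x,y)\in M$ be the type of $[x,y)$. It determines the $r$-type of
$(x,y)$. By Fact~\ref{fact:comp}, $\chi(x,y)$ is then determined by $h(x,y)$ and
by finitely many first-order conditions on $x$ alone and on $y$ alone. For
$m\in M$, the formula `$h(x,y)\in mM$' is monotone, and `$h(x,y)\in Mm$' is
preserved when $x$ decreases. It remains to check that these formulas determine
$h(x,y)$. If $g,g'\in M$ belong to the same sets $mM$ and $Mm$, then $g'=gs$ and
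$g=tg'$ for some $s,t\in M$. So $g=tgs$, and for large $k$ we get
$g=t^kgs^k=t^kgs^{k+1}=gs=g'$.
\end{proof}

\begin{prop}\label{prop:window}
For every \FO{} formula $\chi(x,y)$ with predicates from $\D$ and all $c,c'\in K$,
the set $\{u\mid\chi(u+c,u+c')\}$ is in $\D$.
\end{prop}
\begin{proof}
By (A2), exchanging the variables if necessary, we may assume $c=0\leq c'$. If
$c'=0$, use (A1). Otherwise apply Lemma~\ref{lem:between}. Each $\alpha$, $\beta$
and $\zeta$ defines a member of $\D$. The conditions $\beta(u+c')$ are handled by
(A2), and the counting conditions by Proposition~\ref{prop:count}.
\end{proof}

\para{Arbitrary formulas}
We can now prove the closure property announced at the start of the section.

\begin{thm}\label{thm:closure}
Let $\D$ be admissible. Every set defined over $\R$ by an \FOK{} formula
$\vartheta(x)$ with predicates from $\D$ is in $\D$.
\end{thm}
\begin{proof}
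Call a formula \emph{simple} if it has the form $\chi(x+c,x'+c')$, where $\chi$ is
an \FO{} formula with predicates from $\D$, the variables $x,x'$ need not be
distinct, and $c,c'\in K$. We show by induction that every \FOK{} formula with
predicates from $\D$ is equivalent to a Boolean combination of simple formulas in
its free variables. The theorem then follows from Proposition~\ref{prop:window}.

Atomic formulas and Boolean connectives are immediate. Consider
$\exists y\,\theta$, where $\theta$ is a Boolean combination of simple formulas.
By Proposition~\ref{prop:window}, a constituent $\chi(y+c,y+c')$ is equivalent to
$X(y)$ for some $X\in\D$. A constituent that involves $y$ and another variable $x$
may be written as $\chi(y+c,x+c')$. Since translations preserve the order, it is
equivalent to $\chi'(y,x+c'-c)$, where $\chi'$ results from replacing each
predicate $X$ of $\chi$ by $X-c$. After these replacements no constant is added to
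$y$. Hence $\exists y\,\theta$ has the form $\Psi(x_1+c_1,\dots,x_l+c_l)$, where
$\Psi(z_1,\dots,z_l)$ is an \FO{} formula with predicates from $\D$. Finally, write
$\Psi$ as a Boolean combination of formulas with at most two free variables.
\end{proof}

\section{Expressive completeness of \MTL{} over signals}

Let $\mathcal{L}$ be the fragment of \MTLK{} whose modalities are $\until$,
$\since$, $\ev_{=c}$, $\once_{=c}$ and $\ev_{(0,c)}$ for $c\in K_{>0}$. In this
section the models are signals. Let $\D$ be the class of sets definable in
$(\R,<)$, by \FO{} formulas, from sets $\sem{\varphi}+c$ with
$\varphi\in\mathcal{L}$ and $c\in K$. Recall that $\sem{\varphi}\subseteq\Rp$.

\begin{lem}\label{lem:signal}
For every $X\in\D$ there are $\psi\in\mathcal{L}$ and $k\in K$ such that
$X\cap\Rp=\sem{\psi}$ and membership in $X+k$ is constant on $(-\infty,0]$.
\end{lem}
\begin{proof}
Let $\alpha(x)$ define $X$ from the sets $\sem{\varphi_i}+c_i$. Choose $e,k\in K$
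with $0<e\leq k$ and $c_i+k\geq e$ for all $i$. Then $\alpha$ defines $X+k$ from
the sets $\sem{\once_{=c_i+k}\,\varphi_i}$, all of which lie in $[e,\infty)$. The
order automorphisms of $\R$ that fix $[e,\infty)$ pointwise preserve these sets, so
membership in $X+k$ is constant on $(-\infty,e)$.

There is also an order isomorphism from $\R$ to $(0,\infty)$ that fixes
$[e,\infty)$ pointwise. So on $[e,\infty)$ the meaning of $\alpha$ is unchanged if
its quantifiers are restricted to $(0,\infty)$. The restricted formula is an \FO{}
formula over $\Rp$. By Kamp's theorem, some $\psi'\in\mathcal{L}$ agrees with $X+k$
on $[e,\infty)$. Take $\psi=\ev_{=k}\psi'$.
\end{proof}

\begin{prop}
The class $\D$ is admissible.
\end{prop}
\begin{proof}
(A1) and (A2) hold by construction. (A4) holds because $0$ is the least element of
$\sem{\true}$. For (A3), note that $\ev_d$ commutes with translations. By
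Lemma~\ref{lem:signal} we may therefore assume that membership in $X$ is constant
on $(-\infty,d]$ and that $X\cap\Rp=\sem{\psi}$. Then $\ev_dX$ agrees with
$\sem{\ev_{(0,d)}\psi}$ on $\Rp$, and it contains a negative number iff it
contains~$0$. So it is definable from $\sem{\ev_{(0,d)}\psi}$ and $\{0\}$.
\end{proof}

Given an \FOK{} formula $\vartheta(x)$, restrict its quantifiers to $\sem{\true}$
and read each predicate $P$ as $\sem{P}$. By Theorem~\ref{thm:closure}, the result
defines over $\R$ a set $X\in\D$, and $X\cap\Rp$ is the set of points of the signal
that satisfy $\vartheta$. Lemma~\ref{lem:signal} now gives the following theorem.

\begin{thm}\label{thm:signals}
The logic $\mathcal{L}$, and hence \MTLK{}, is expressively complete for \FOK{}
over signals on $\Rp$.
\end{thm}

For $K=\Z$, the modalities $\ev_{=c}$ and $\once_{=c}$ are iterates of $\ev_{=1}$
and $\once_{=1}$, and $\ev_{(0,c+1)}\varphi$ is equivalent to
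$\ev_{(0,1)}\varphi\vee\ev_{=1}(\varphi\vee\ev_{(0,c)}\varphi)$. This disproves the
conjecture of~\cite{HR07}.

\begin{cor}\label{cor:five}
Over $\Rp$, the temporal logic with the five modalities $\until$, $\since$,
$\ev_{=1}$, $\once_{=1}$ and $\ev_{(0,1)}$ is expressively complete for \FOone{}.
In particular, it expresses every counting modality.
\end{cor}

\begin{rem}\label{rem:line}
The proof in~\cite{HR07} that there is no finite basis over $\R$ uses the
predicates $P=\frac1k\Z$, for which $N$ is constant and no point is definable. The
absence of an origin is the only obstacle. If a predicate marks the point $0$ of
$\R$, then the \MTLK{}-definable sets form an admissible class by Kamp's theorem,
and Theorem~\ref{thm:closure} gives completeness over $\R$ as well.

The results of~\cite{HR07} for $\Rp$ concern logics without punctual constraints.
The first of them uses $P=\{\frac{2m}{3}\mid m\in\mathbb{N}\}$ to show that $C_2$
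is not expressible. Example~1 in the arXiv version of~\cite{HOW13} asserts that
this argument extends to \MTL{} with integer constants. It does not: on that
signal, $C_2P$ is equivalent to
$\neg\ev_{=1}P\wedge\bigl((\neg\ev_{=1}P)\until P\bigr)$.
\end{rem}

\section{Expressive completeness of \MTLNP{} over timed words}

In this section the models are timed words. To apply Theorem~\ref{thm:closure} we
must evaluate \FO{} formulas on several shifted copies of a timed word at once. The
modalities $\gn_a$ and $\gp_a$ relate only two copies at a time, and we first show
that this is enough. We then complete the translation, and finally show that all
the modalities are needed.

\subsection{Interleaving shifted copies}

Fix a finite non-empty $F\subseteq K$. Given a timed word with timestamps $T$, let
$W=T\times F$, ordered by
\[
(t,c)\prec(t',c')\iff t+c<t'+c',\ \text{ or }\ t+c=t'+c'\text{ and }c<c' .
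\]
This order is finite or of type $\omega$. We call its elements \emph{positions},
and we call $T_c=T\times\{c\}$ \emph{track $c$}. A set $X$ of positions, depending
on the timed word, is \emph{expressible} if for each $c\in F$ there is an \MTLNP{}
formula $\varphi_c$ such that $X\cap T_c=\sem{\varphi_c}\times\{c\}$ in every timed
word. Tracks are expressible, and so are Boolean combinations of expressible sets.
We identify an expressible subset of one track with its formula.

\para{Gaps}
The \emph{forward gap} of $p\in T_a$ consists of the positions strictly between $p$
and the next position of $T_a$, or of all positions after $p$ if there is no next
one. The \emph{backward gap} is defined symmetrically. For $B$ disjoint from $T_a$,
let $\fg_aB$ and $\bg_aB$ be the sets of $p\in T_a$ whose forward gap, respectively
backward gap, meets $B$.

\begin{lem}\label{lem:gap}
If $B$ is expressible and disjoint from $T_a$, then $\fg_aB$ and $\bg_aB$ are
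expressible.
\end{lem}
\begin{proof}
We may assume that $B=\sem{\varphi}\times\{b\}$ with $b\neq a$. Let $e=|a-b|$. If
$a>b$, then $(s,b)\prec(t,a)$ iff $s\leq t+e$. Hence
\[
\fg_aB=\gn_e\varphi,\qquad
\bg_aB=\pv\gn_e\varphi\vee\bigl(\neg\pv\true\wedge(\varphi\vee\ev_{(0,e]}\varphi)\bigr).
\]
If $a<b$, then $(s,b)\prec(t,a)$ iff $s<t-e$. Hence
\[
\bg_aB=\gp_e\varphi,\qquad
\fg_aB=\nx\gp_e\varphi\vee\bigl(\neg\nx\true\wedge(\varphi\vee\once_{(0,e]}\varphi)\bigr).
\qedhere
\]
\end{proof}

\para{Two tracks}
For sets $B,C$ of positions, let $U(B,C)$ be the set of positions $p$ such that
some $q\succ p$ is in $B$ and no position strictly between $p$ and $q$ is in $C$.
Let $S(B,C)$ be its mirror image. For $a,b,c\in F$, consider the statement
\begin{quote}
$(*_{abc})$\quad For all expressible $B\subseteq T_b$ and $C\subseteq T_c$, the sets
$T_a\cap U(B,C)$ and $T_a\cap S(B,C)$ are expressible.
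\end{quote}
Let $F'\subseteq F$. In the subword $T\times F'$ of $W$, the formula $X\until Y$
holds exactly at those positions that lie in
\[
\bigcup_{b\in F'}\ \bigcap_{c\in F'}U(Y\cap T_b,\ T_c\setminus X),
\]
and similarly for $\since$. By Kamp's theorem we obtain the following.

\begin{lem}\label{lem:reduce}
Suppose that $(*_{abc})$ holds for all $a,b,c\in F'$. Then every set defined in the
subword $T\times F'$ by an \FO{} formula from expressible sets is expressible.\qed
\end{lem}

\begin{lem}\label{lem:two}
If $a,b,c$ are not pairwise distinct, then $(*_{abc})$ holds.
\end{lem}
\begin{proof}
We give a formula for $T_a\cap U(B,C)$, in which $\until$ is the ordinary modality
and so moves along track $a$. The case of $S(B,C)$ is symmetric.
\begin{itemize}
\item \emph{$a=b=c$}: Take $(\neg C)\until B$.
\item \emph{$a=b\neq c$}: Take $\neg\fg_aC\wedge\bigl((\neg\fg_aC)\until B\bigr)$.
\item \emph{$a=c\neq b$}: Take
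$\fg_aB\vee\bigl((\neg C)\until(\neg C\wedge\fg_aB)\bigr)$.
\item \emph{$b=c\neq a$}: Let $D\subseteq T_b$ be given by $(\neg C)\until^wB$. We
must say that the first position $q$ of $T_b$ after $p$ exists and lies in $D$.
Among the forward gaps of $p$ and of the later positions of $T_a$, the first one
that meets $T_b$ contains $q$. Moreover, $q$ is the only position of $T_b$ in this
gap whose backward gap meets $T_a$. So we take
$(\neg\fg_aT_b)\until^w\fg_a(D\cap\bg_bT_a)$.\qedhere
\end{itemize}
\end{proof}

By Lemmas~\ref{lem:reduce} and~\ref{lem:two}, first-order definitions that involve
only two tracks preserve expressibility.

\para{Three tracks}
If three tracks follow one another cyclically for a long time, then no pair of
them shows the direction of the cycle. The next proof recovers it from the most
recent irregularity, or from the beginning of the word.

\begin{lem}\label{lem:three}
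If $a,b,c$ are pairwise distinct, then $(*_{abc})$ holds.
\end{lem}
\begin{proof}
Let $z_0\prec z_1\prec\cdots$ list the first element of $B\cup C$ and those elements
whose predecessor in $B\cup C$ is on the other track. The $z_j$ alternate between
tracks $b$ and $c$. Let $Z_0$ and $Z_1$ consist of those with even and with odd
index. Since $j$ is even iff $z_j$ is on the track of $z_0$, both sets are
definable on tracks $b,c$, and so are expressible.

Call $z_j$ \emph{closing} if $z_{j+2}$ does not exist or some position of $T_a$ lies
between $z_j$ and $z_{j+2}$. As $z_{j+2}$ is the next element of $Z_0\cup Z_1$ on
the track of $z_j$, this condition involves only that track and track $a$. So the
closing positions form an expressible set. Using tracks $b,c$ again, the set
\[
Q=\{z_j\mid j\geq1,\ z_j\text{ is closing and }z_{j-1}\text{ is not}\}
\]
is expressible.

For $p\in T_a$, let $\nu(p)$ be the number of $z_j$ before $p$. Suppose that the
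backward gap of $p$ contains exactly $z_i,\dots,z_j$, where $i\leq j$, so that
$\nu(p)=j+1$. A position $z_l$ in this gap is closing iff $l\geq j-1$. Also
$z_{i-1}$ is closing, if it exists, because a position of $T_a$ separates it from
$z_i$. Hence the gap meets $Q$ iff $j\geq i+2$, and then it meets $Q$ only in
$z_{j-1}$. There are thus three cases for the backward gap of any $p\in T_a$.
\begin{itemize}
\item \emph{It meets exactly one of $Z_0,Z_1$}: It contains a single $z_j$, and
$\nu(p)$ is odd iff $z_j\in Z_0$.
\item \emph{It meets $Q$}: Then $\nu(p)$ is odd iff it meets $Q\cap Z_1$.
\item \emph{Otherwise}: It contains none or two of the $z_j$. So $\nu$ has the same
parity at $p$ as at the previous position of $T_a$, and $\nu(p)$ is even if there is
no previous position.
\end{itemize}
For $k\in\{0,1\}$, put
$V_k=(\bg_aZ_{1-k}\wedge\neg\bg_aZ_k)\vee\bg_a(Q\cap Z_k)$. By the case analysis,
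$\nu(p)$ is odd iff $(\neg V_0)\since^wV_1$ holds at $p$.

The last element of $B\cup C$ before $p$, if there is one, lies on the track of
$z_{\nu(p)-1}$. This is the track of $z_0$ iff $\nu(p)$ is odd. Each of the
statements `$B$ has an element before $p$', `$C$ has an element before $p$' and
`$Z_0$ meets $T_b$' involves only two tracks. So we can express the sets $L_B$ and
$L_C$ of those $p\in T_a$ for which the last element of $B\cup C$ before $p$ exists
and lies in $B$, respectively in $C$. Note that $L_B=T_a\cap S(B,C)$.

Finally, let $D$ be the expressible set of elements of $B\cup C$ whose successor in
$B\cup C$ exists and lies in $B$. A position $p\in T_a$ is in $U(B,C)$ iff one of
the following holds:
\begin{itemize}
\item $p\in L_B$, and the last element of $B$ before $p$ is in $D$;
\item $p\in L_C$, and the last element of $C$ before $p$ is in $D$;
\item $p\notin L_B\cup L_C$, and $Z_0$ meets $T_b$.
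\end{itemize}
Each of these is a first-order condition on expressible subsets of two tracks.
\end{proof}

Lemmas~\ref{lem:reduce}, \ref{lem:two} and~\ref{lem:three} together give the
following.

\begin{prop}\label{prop:shuffle}
Every set of positions defined in $W$ by an \FO{} formula from expressible sets is
expressible.
\end{prop}

\subsection{The translation}

Call a set \emph{basic} if it has the form $\sem{\varphi}+c$, where $\varphi$ is an
\MTLNP{} formula and $c\in K$. Let $\D$ be the class of sets definable in $(\R,<)$,
by \FO{} formulas, from basic sets.

\begin{lem}\label{lem:back}
Let $X\in\D$ be defined from the basic sets $X_i=\sem{\varphi_i}+c_i$. Let
$F\subseteq K$ be a finite set containing $0$ and all the $c_i$, and let $E=T+F$.
Then membership in $X$ is constant on each connected component of $\R\setminus E$,
and for each $c\in F$ there is an \MTLNP{} formula $\psi_c$ with
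$X\cap(T+c)=\sem{\psi_c}+c$.
\end{lem}
\begin{proof}
The set $E$ is locally finite, has a least element, and contains every $X_i$. The
first claim holds because $X$ is invariant under the order automorphisms of $\R$
that fix $E$ pointwise.

The chain $(\R,<,(X_i)_i)$ is obtained from $(E,<,(X_i)_i)$ by inserting an
unlabelled copy of $\R$ after each element and another before the first element. A
winning strategy for \emph{Duplicator} in the Ehrenfeucht--Fra\"{\i}ss\'e game on
two chains of the latter kind lifts to the former: she treats a point in the copy
that follows $e$ as a move on $e$, and answers with the same point in the copy that
follows her reply. On the initial copy she plays the identity. So for $u\in E$, the
$r$-type of $(\R,u)$ is determined by that of $(E,u)$. By Fact~\ref{fact:comp},
$X\cap E$ is defined in $(E,<,(X_i)_i)$ by an \FO{} formula $\alpha$.

Let $\pi\colon W\to E$ be the monotone surjection $(t,c)\mapsto t+c$. The preimage
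of a basic set $\sem{\varphi}+c'$ is expressible: on track $c$ it is given by
$\ev_{=c-c'}\varphi$, by $\varphi$, or by $\once_{=c'-c}\varphi$, according to the
sign of $c-c'$. A position $(t,c)$ is the last one in its fibre iff
$t+c\notin T+c'$ for all $c'>c$ in $F$. So these last positions form an expressible
set $W'$, which $\pi$ maps isomorphically onto $E$. Now $\pi(p)\in X$ iff $\alpha$,
relativised to $W'$ and with predicates $\pi^{-1}(X_i)$, holds at the first position
of $W'$ at or after $p$. By Proposition~\ref{prop:shuffle}, $\pi^{-1}(X)$ is
expressible, which is the second claim.
\end{proof}

\begin{prop}\label{prop:admissible}
The class $\D$ is admissible.
\end{prop}
\begin{proof}
(A1) and (A2) hold by construction, and $\{0\}=\sem{\neg\pv\true}$.

For (A3), first consider a basic set $Z=\sem{\varphi}+c$, and let
$Z'=\sem{\varphi\wedge\neg\once_{(0,d)}\varphi}+c$. Suppose that $Z$ has an element
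above $u$, and let $z$ be the least one. We claim that
\[
z\geq u+d\iff (Z'-d)\cap[u,z)\neq\emptyset .
\]
If $z\geq u+d$, then $z\in Z'$ and $z-d\in[u,z)$. Conversely, let $z'\in Z'$ with
$z'-d\in[u,z)$. Then $z'>u$, so $z'\geq z$. If $z'>z$, then $z\in(z'-d,z')$,
contrary to $z'\in Z'$. Hence $z=z'\geq u+d$. The claim shows that $\ev_dZ$ is
definable from the basic sets $Z$ and $Z'-d$.

Now let $X\in\D$ be arbitrary, and take $E$ as in Lemma~\ref{lem:back}. Let $Y$ be
the intersection of $E$ with the topological closure of $X$. The closure is
definable from the same basic sets as $X$. So $Y$ is a finite union of basic sets
by Lemma~\ref{lem:back}, and $\ev_dY\in\D$. It suffices to show that $u\in\ev_dX$
iff $u\in\ev_dY$ or $X$ contains an interval $(u,u+\delta)$. The `if' direction
holds because $(u,u+d)$ is open. Conversely, let $u\in\ev_dX$, and suppose that $X$
contains no interval $(u,u+\delta)$. By Lemma~\ref{lem:back}, $X$ is then disjoint
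from some such interval. Hence $\inf(X\cap(u,\infty))$ lies in $(u,u+d)$. It is a
boundary point of $X$, so it belongs to $Y$.
\end{proof}

We come to the main result of the article.

\begin{thm}\label{thm:main}
For every non-trivial additive subgroup $K$ of $\R$, the logic \MTLNP{} is
expressively complete for \FOK{} over the class of all finite and infinite timed
words.
\end{thm}
\begin{proof}
Given $\vartheta(x)$, restrict its quantifiers to $T=\sem{\true}$ and read each
predicate $P$ as $\sem{P}$. The result defines over $\R$ a set $X$ such that
$X\cap T$ is the set of events that satisfy $\vartheta$. By
Proposition~\ref{prop:admissible} and Theorem~\ref{thm:closure}, $X\in\D$. The
formula $\psi_0$ of Lemma~\ref{lem:back} is therefore equivalent to $\vartheta$.
\end{proof}

Taking $K=\Z$ and using~\eqref{eq:instances}, we obtain the conjecture
of~\cite{HOW19} without its counting modalities.

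\begin{cor}
\MTLUS{} with integer constants is expressively complete for \FOone{} over all
finite and infinite timed words.
\end{cor}

\subsection{Necessity of the new modalities}

Call a modality \emph{$a$-free} if the constant $a$ does not occur in its defining
\FOK{} formula. For $b\neq a$, both $\gn_b$ and $\gp_b$ are $a$-free.

\begin{prop}\label{prop:lower}
Let $a\in K_{>0}$. Let $\mathcal{L}_a$ be \MTLK{} extended with all $a$-free
modalities and with just one of $\gn_a$ and $\gp_a$. There is an \FOK{} sentence
$\vartheta$ such that for every $\varphi\in\mathcal{L}_a$, some two finite timed
words of equal length agree on $\varphi$ at all corresponding events but disagree
on $\vartheta$.
\end{prop}
\begin{proof}
Since finite timed words can be reversed, we may assume that $\mathcal{L}_a$
contains $\gn_a$. Let $\vartheta$ say that for each event $t$, the first event later
than $t+a$, if there is one, satisfies $P$.

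Fix $\varphi$. For even $\ell\geq2$, choose $\eta>0$ so small that $4\ell\eta$ is
less than $a/2$, and less than both $c$ and $|c-a|$ for every constant
$c\notin\{0,a\}$ of $\varphi$ (including those in the definitions of its
modalities). Let $\rho$ consist of two \emph{clusters} of events,
\[
x_i=4i\eta\quad(0\leq i\leq\ell)\qquad\text{and}\qquad
y_j=a+(j+\tfrac12)\eta\quad(0\leq j<4\ell),
\]
with $P$ true exactly at the $y_j$ with $j$ even. Let $\rho'$ be obtained by
delaying $x_{\ell/2}$ by $\eta$. Then $\vartheta$ holds in $\rho$ and fails in
$\rho'$. How the distance between two distinct events compares with a constant
$c\neq a$ of $\varphi$ depends only on whether they lie in the same cluster. The
only distance that compares differently with $a$ in $\rho$ and in $\rho'$ is that
between $x_{\ell/2}$ and $y_{2\ell}$.

There are three \emph{kinds} of events: the $x_i$, the even $y_j$ and the odd $y_j$.
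Call $x_i$ \emph{$\mu$-central} if $\mu\leq i\leq\ell-\mu$, and call $y_j$
$\mu$-central if $4\mu\leq j<4(\ell-\mu)$. We show by induction that for each
subformula $\psi$ of $\varphi$ there is $\mu$ such that, for all large $\ell$:
\begin{enumerate}[label=(\roman*).]
\item $\psi$ has the same truth value in $\rho$ and $\rho'$ at each event;
\item at $\mu$-central events, this value depends only on the kind of the event.
\end{enumerate}
Atomic formulas and Boolean connectives are immediate. In the remaining cases, let
$\mu$ work for all arguments of the outermost modality of $\psi$, and let `central'
mean $\mu$-central.

\emph{An $a$-free modality.} Label each event with its cluster and with the truth
values of the arguments. Both timed words give the same labelled word, and on it
the modality is evaluated by an \FO{} formula of some depth $r$ that does not depend
on $\ell$. The central events of each cluster form a factor of period one or two. By
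Fact~\ref{fact:comp}, two events of the same kind with at least $2^r$ full periods
on either side satisfy the same formulas of depth $r$. So $\mu+2^r+1$ works.

\emph{The modality $\gn_a$.} At $x_i$ with $i<\ell$, the relevant interval contains
exactly $y_{4i},\dots,y_{4i+3}$. The only exceptions are $x_{\ell/2-1}$ and
$x_{\ell/2}$ in $\rho'$, where it contains five and three consecutive central
events. At all other events the interval contains no event. So $\mu+1$ works.

\emph{The modalities $\psi_1\until_I\psi_2$ and $\psi_1\since_I\psi_2$.} Given an
event $p$, list the later (respectively earlier) events $q$ in order of distance
from $p$. For each $q$, record a letter that says whether $\psi_1$ holds at $q$, and
whether $\psi_2$ holds at $q$ with $d(p,q)\in I$. The value of $\psi$ at $p$ is
determined by this sequence, and is unaffected by deleting a letter that has
occurred before. If $p$ is not $(\mu+1)$-central, the sequence is the same in $\rho$
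and $\rho'$. So let $p$ be $(\mu+1)$-central, in either word.
\begin{itemize}
\item The non-central events contribute letters that depend only on the cluster
of~$p$.
\item The central events in the cluster of $p$ come first. They contribute a
non-empty constant sequence, or an alternating sequence of length at least two,
whose initial letters depend only on the kind of $p$.
\item If the other cluster is listed, its central events form two parts: those at
distance less than $a$, followed by those at distance greater than $a$. For
$\since_I$, each part contributes a non-empty constant sequence. For $\until_I$,
each part contributes an alternating sequence of length at least two, and the first
part starts at $y_{4\mu}$.
\end{itemize}
After deleting repetitions, the sequence thus depends only on the kind of $p$, apart
from the order of the two letters of the second part in the case of $\until_I$. This
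order is immaterial: either $\psi_1$ holds at both letters, or it has already failed
in the first part. So $\mu+1$ works.

Statement (i) for $\psi=\varphi$ proves the proposition.
\end{proof}

The modalities in any finite set are all $a$-free for some $a\in K_{>0}$.
Proposition~\ref{prop:lower} and Theorem~\ref{thm:main} therefore give the following
theorem.

\begin{thm}\label{thm:necessary}
Let $A,B\subseteq K_{>0}$. The extension of \MTLK{} with $\gn_a$ for $a\in A$ and
$\gp_b$ for $b\in B$ is expressively complete for \FOK{} over timed words if and
only if $A=B=K_{>0}$. No extension of \MTLK{} with finitely many \FOK{} modalities
is expressively complete over timed words.
\end{thm}

\section{Conclusion and future work}

\para{Expressive completeness over timed words}
One unary modality and its mirror image, for each positive constant, close the gap
between \MTL{} and first-order logic over timed words, whatever the group of
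constants. Our proof uses the non-Zeno assumption, which makes the interleaving $W$
finite or of type $\omega$. We leave open whether Theorem~\ref{thm:main} extends to
Zeno words.

\para{Expressive completeness over signals}
Over $\Rp$, Kamp's theorem holds for \MTL{} as it stands. The formula that we obtain
for $C_n$ looks arbitrarily far into the past, although $C_n$ concerns only the next
time unit. Unbounded modalities cannot be avoided for all $n$: a formula with only
bounded intervals that defined $C_n$ over $\Rp$ would also define it over $\R$,
contrary to~\cite{HR07}. We have not tried to minimise the size of our formulas. It
would be interesting to know whether $C_n$ has an \MTL{} definition with integer
constants whose size is polynomial in $n$.

\end{document}
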